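\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title[Gaussian zeros in the unit ball: short proofs]
{Zeros of Gaussian analytic functions in the unit ball: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three theorems of Buckley, Massaneda and Pridhnani
on the zeros of the hyperbolic Gaussian analytic function of large intensity in
the unit ball of $\C^n$: the variance asymptotics, the large deviation estimate
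and the hole theorem. The large deviation estimate comes from sampling the
function on a lattice and averaging over the translates of the lattice. The
lower bound for the hole probability comes from an event whose probability is
an explicit product.
\end{abstract}

\maketitle

\section*{Introduction}

We write $\B_n$ for the unit ball of $\C^n$ and $dm$ for Lebesgue measure. The
invariant form and the invariant measure of the ball are
\[
 \omega=\frac{i}{2\pi}\partial\bar\partial\log\frac1{1-|z|^2},\qquad
 d\mu=\omega^n=\frac{n!}{\pi^n}\,\frac{dm(z)}{(1-|z|^2)^{n+1}} .
\]
Given $L>0$ and independent standard complex Gaussians $a_\alpha$, indexed by
multi-indices, the \emph{hyperbolic Gaussian analytic function} of
\emph{intensity} $L$ is
\[
 f_L=\sum_\alpha a_\alpha e_\alpha,\qquad
 e_\alpha(z)=\Bigl(\frac{\Gamma(L+|\alpha|)}{\alpha!\,\Gamma(L)}\Bigr)^{1/2}z^\alpha .
\]
It is almost surely holomorphic in $\B_n$, and by the binomial series its
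covariance kernel is
\begin{equation}\label{kernel}
 \E\bigl[f_L(z)\overline{f_L(w)}\bigr]=\sum_\alpha e_\alpha(z)\overline{e_\alpha(w)}
 =(1-z\cdot\bar w)^{-L}.
\end{equation}
The normalised function $\hat f_L(z)=(1-|z|^2)^{L/2}f_L(z)$ is therefore a
standard complex Gaussian at each point, and
\begin{equation}\label{corr}
 \Bigl|\E\bigl[\hat f_L(z)\overline{\hat f_L(w)}\bigr]\Bigr|=q(z,w)^{L/2},\qquad
 q(z,w):=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\cdot\bar w|^2}.
\end{equation}
Recall that $q(z,w)=1-|\phi_w(z)|^2$, where $\phi_w$ is the involutive
automorphism of $\B_n$ exchanging $w$ and $0$, and that $\phi_w$ preserves $\mu$
\cite[Section 2.2]{Ru}. We shall compare $q$ with the Euclidean distance. Put
$g=\sqrt{(1-|z|^2)(1-|w|^2)}\le1$. Then
\[
 |1-z\cdot\bar w|\ge\operatorname{Re}(1-z\cdot\bar w)
 =\frac{(1-|z|^2)+(1-|w|^2)+|z-w|^2}2\ge g+\frac{|z-w|^2}2 ,
\]
and division by $g$ gives
\begin{equation}\label{decay}
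 q(z,w)^{-1/2}\ge1+\tfrac12|z-w|^2 .
\end{equation}

Let $Z_{f_L}$ be the zero divisor of $f_L$, and let $\mathcal D_{(n-1,n-1)}$ be
the space of real smooth $(n-1,n-1)$-forms with compact support in $\B_n$. To
such a form $\varphi$ we attach the \emph{linear statistic}
$I_L(\varphi)=\int_{Z_{f_L}}\varphi$ and the function $D\varphi$ given by
$\frac i{2\pi}\partial\bar\partial\varphi=D\varphi\,d\mu$. The
Poincar\'e--Lelong formula
$[Z_{f_L}]=\frac i{2\pi}\partial\bar\partial\log|f_L|^2$ yields
\begin{equation}\label{PL}
 I_L(\varphi)-L\int_{\B_n}\varphi\wedge\omega
 =\int_{\B_n}\log|\hat f_L|^2\,D\varphi\,d\mu .
\end{equation}
The right-hand side has mean zero, because the law of $\hat f_L(z)$ does not
depend on $z$ and $\int D\varphi\,d\mu=0$ by Stokes' theorem. Thus
$\E[I_L(\varphi)]=L\int\varphi\wedge\omega$, which is the Edelman--Kostlan
formula.

Buckley, Massaneda and Pridhnani \cite{BMP} proved three theorems on
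$Z_{f_L}$ as $L\to\infty$. We reprove all three, starting only from
\eqref{kernel}--\eqref{PL}. The main simplification concerns the large
deviation estimate and the hole theorem.

Section 1 is about the variance.

\begin{theorem}\label{LS}
For $\varphi\in\mathcal D_{(n-1,n-1)}$, as $L\to\infty$,
\[
 \Var[I_L(\varphi)]=\frac{n!\,\zeta(n+2)}{L^n}\int_{\B_n}(D\varphi)^2\,d\mu
 +\mathrm O\Bigl(\frac1{L^{n+1}}\Bigr).
\]
\end{theorem}

The error term in \cite[Theorem 1]{BMP} is $\mathrm O(L^{-n-1}\log L)$. Like
that paper, we start from the expression of the variance as a double integral,
which goes back to Sodin and Tsirelson \cite{ST1} and to Shiffman and Zelditch
\cite{SZ}; on compact manifolds Shiffman \cite{Sh} has derived a full
asymptotic expansion from it. We symmetrise the integral instead of cutting it
near the diagonal, so that only complete beta integrals occur. The asymptotic
normality, which \cite{BMP} deduces from a criterion in \cite{ST1}, is not
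revisited here.

Section 2 contains the central estimate.

\begin{theorem}\label{LD}
Let $\varphi\in\mathcal D_{(n-1,n-1)}$ and $\delta>0$. There are $c>0$ and
$L_0$ such that
\[
 \Prob\bigl[\,|I_L(\varphi)-\E[I_L(\varphi)]|>\delta L\,\bigr]\le e^{-cL^{n+1}},
 \qquad L\ge L_0 .
\]
\end{theorem}

This is \cite[Theorem 2]{BMP}. When $\int\varphi\wedge\omega>0$, renaming
$\delta$ gives the version with threshold $\delta\,\E[I_L(\varphi)]$. There is
a consequence for the volume $I_L(U)=\int_{Z_{f_L}\cap U}\omega^{n-1}$ of the
zeros in an open set $U$.

\begin{corollary}\label{volume}
Let $U$ be a relatively compact open subset of $\B_n$ with
$\mu(\partial U)=0$, and let $\delta>0$. There are $c>0$ and $L_0$ such that
\[
 \Prob\Bigl[\,\Bigl|\frac{I_L(U)}L-\mu(U)\Bigr|>\delta\,\Bigr]\le e^{-cL^{n+1}},
 \qquad L\ge L_0 .
\]
\end{corollary}

The condition on $\partial U$ is used tacitly in \cite[Corollary 3]{BMP} and is
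explicit in \cite{DLM}. We check in Section 2 that it cannot be omitted.

The proofs of such estimates in several variables that we know of
\cite{Zr,SZZ,BMP,MP,DLM} follow a scheme of Sodin and Tsirelson \cite{ST3}. One
bounds the maximum of the function on small balls from above, then from below,
and then uses subharmonicity and a covering to pass from maxima to the $L^1$
norm of $\log|\hat f_L|$. We need none of these steps. The values of $\hat f_L$
on a lattice of mesh comparable to $L^{-1/2}$ have a joint density dominated by
a product. This bounds an exponential moment of the lattice sum of
$\bigl|\log|\hat f_L|\bigr|$, and convexity turns the sum into the integral.
Holomorphy enters only through \eqref{PL}.

The ingredients have close precedents. A lattice of this mesh, with its
diagonally dominant covariance matrix, is used by Shiffman, Zelditch and
Zrebiec \cite{SZZ} to bound the maximum from below. In one variable, the joint
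density of the values at points of a circle is used by Nishry \cite{Ni}, and
negative moments of products of such values by Buckley, Nishry, Peled and Sodin
\cite{BNPS}. Basu, Dembo, Feldheim and Zeitouni \cite{BDFZ} reduce the
concentration of real zeros of stationary processes to fractional moments of
diagonally dominant Gaussian vectors. Exponential moments of integrals like the
one in Lemma~\ref{main} were bounded by Klein, Landau and Shucker \cite{KLS}
for real stationary Gaussian fields, and studied by Tsirelson \cite{Ts} for the
planar Gaussian entire function. Our observation is that one crude moment
bound, averaged over the translates of the lattice, already gives
Theorem~\ref{LD}.

Section 3 treats the probability that the ball $B(0,r)$ is free of zeros.

\begin{theorem}\label{hole}
For each $r\in(0,1)$ there are $C_1,C_2>0$ and $L_0$, depending only on $n$ and
$r$, such that
\[
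 e^{-C_1L^{n+1}}\le\Prob\bigl[Z_{f_L}\cap B(0,r)=\emptyset\bigr]\le e^{-C_2L^{n+1}},
 \qquad L\ge L_0 .
\]
The lower bound holds for all $L\ge1$ with $C_1=(1-r)^{-(n+1)}$.
\end{theorem}

Apart from its last sentence this is \cite[Theorem 4]{BMP}. The analogues in
$\C$, in $\C^n$ and on compact manifolds are in \cite{ST3}, \cite{Zr} and
\cite{SZZ}. For the lower bound we keep the idea from \cite{ST3} of letting the
constant term dominate the series. However, we do not divide the remaining
coefficients into ranges and constrain them one at a time. We impose a single
quadratic inequality, whose probability can be computed exactly.

As for notation, we identify $\C^n$ with $\mathbb R^{2n}$, and the constants
implied by $\mathrm O(\cdot)$ depend at most on $n$ and $\varphi$.

\section{Linear statistics}

\begin{proof}[Proof of Theorem~\ref{LS}]
Write $D=D\varphi$. By \eqref{PL}, \eqref{corr}, Fubini's theorem and
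Lemma~\ref{cov} below,
\begin{equation}\label{var}
 \Var[I_L(\varphi)]=\sum_{k\ge1}\frac{V(kL)}{k^2},\qquad
 V(s):=\iint q(z,w)^sD(z)D(w)\,d\mu(z)\,d\mu(w).
\end{equation}
Let $s\ge n+2$. The invariance of $\mu$ and polar coordinates give, for every
$w\in\B_n$,
\[
 b(s):=\int_{\B_n}q(z,w)^s\,d\mu(z)=n\int_0^1t^{n-1}(1-t)^{s-n-1}\,dt
 =\frac{n!}{(s-1)\cdots(s-n)} ,
\]
and the same formula holds with $s-1$ in place of $s$. Since $q$ is symmetric,
\[
 b(s)\int_{\B_n}D^2\,d\mu-V(s)
 =\frac12\iint q(z,w)^s\bigl(D(z)-D(w)\bigr)^2\,d\mu(z)\,d\mu(w).
\]
Let $K$ be the support of $D$ and $\Lambda$ its Euclidean Lipschitz constant.
Squaring \eqref{decay} shows that $|z-w|^2\le q(z,w)^{-1}-1$, so
\[
 \bigl(D(z)-D(w)\bigr)^2\le
 \Lambda^2\bigl(q(z,w)^{-1}-1\bigr)\bigl(\chi_K(z)+\chi_K(w)\bigr).
\]
Therefore
\[
 0\le b(s)\int_{\B_n}D^2\,d\mu-V(s)\le\Lambda^2\mu(K)\bigl(b(s-1)-b(s)\bigr)
 =\Lambda^2\mu(K)\,\frac{n\,b(s)}{s-n-1}.
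\]
It follows that $V(s)=n!\,s^{-n}\int D^2\,d\mu+\mathrm O(s^{-n-1})$, uniformly
for $s\ge n+2$. Inserting this in \eqref{var} proves the theorem.
\end{proof}

The identity used above is standard \cite[Lemma 3.5.2]{HKPV}. We include a
proof for completeness.

\begin{lemma}\label{cov}
If $(X,Y)$ is a complex Gaussian vector with standard components and
$\tau=|\E[X\bar Y]|^2$, then
$\Cov(\log|X|^2,\log|Y|^2)=\sum_{k\ge1}\tau^k/k^2$.
\end{lemma}

\begin{proof}
If $\Sigma$ is the covariance matrix of $(X,Y)$ and $s,t>0$, then
\[
 \E\bigl[e^{-s|X|^2-t|Y|^2}\bigr]=\frac1{\det(I+\operatorname{diag}(s,t)\Sigma)}
 =\frac1{(1+s)(1+t)-\tau st}.
\]
Expanding in powers of $\tau$ and removing the constant term,
\[
 \Cov\bigl(e^{-s|X|^2},e^{-t|Y|^2}\bigr)
 =\sum_{k\ge1}\tau^k\,\frac{s^k}{(1+s)^{k+1}}\,\frac{t^k}{(1+t)^{k+1}} .
\]
Now integrate against $ds\,dt/(st)$, using
\[
 \int_0^\infty(e^{-s}-e^{-sx})\,\frac{ds}s=\log x,\qquad
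 \int_0^\infty\frac{s^{k-1}\,ds}{(1+s)^{k+1}}=\frac1k .
\]
Fubini's theorem applies because the first integrand has constant sign in $s$,
and $\log|X|$, $\log|Y|$ are square integrable.
\end{proof}

\section{Large deviations}

Let us first dispose of the corollary, taking Theorem~\ref{LD} for granted.

\begin{proof}[Proof of Corollary~\ref{volume}]
As $\mu(\partial U)=0$, there are smooth functions
$\psi_1\le\chi_U\le\psi_2$, compactly supported in $\B_n$, with
$\int(\psi_2-\psi_1)\,d\mu\le\delta/2$. Then
\[
 I_L(\psi_1\omega^{n-1})\le I_L(U)\le I_L(\psi_2\omega^{n-1}),
\]
and the two outer terms have means within $\delta L/2$ of $L\mu(U)$. Apply
Theorem~\ref{LD} to each of them, with $\delta/2$ in place of $\delta$.
\end{proof}

\begin{remark*}
Without the condition on $\partial U$ the corollary fails, already for $n=1$.
Let $L$ be a large integer. Since $\mu(B(0,1/2))=1/3$, with probability at
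least $1/2$ there are $L/4$ or more zeros in $B(0,1/2)$. Cover this disc by
$\mathrm O(L^4)$ open discs of radius $L^{-2}$ centred in it. There are
$e^{\mathrm O(L\log L)}$ unions of at most $L$ of the small discs, so one such
union $U_L$ contains $L/4$ or more zeros with probability at least
$e^{-\mathrm O(L\log L)}$. As $\mu(U_L)=\mathrm O(L^{-3})$, the set
$U=\bigcup_{L\ge L_1}U_L$ has $\mu(U)<1/8$ for large $L_1$. It violates the
conclusion with $\delta=1/8$.
\end{remark*}

Theorem~\ref{LD} is a consequence of the following bound.

\begin{lemma}\label{main}
There are constants $A,C>0$, depending only on $n$, such that for $L\ge A$
\[
 \E\Bigl[\exp\Bigl((L/A)^n\int_{\B_n}\bigl|\log|\hat f_L|\bigr|\,dm\Bigr)\Bigr]
 \le e^{C(L/A)^n}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{LD}]
Since $D\varphi$ is bounded and has compact support, \eqref{PL} provides
$M=M(\varphi)>0$ such that
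\[
 |I_L(\varphi)-\E[I_L(\varphi)]|\le M\int_{\B_n}\bigl|\log|\hat f_L|\bigr|\,dm .
\]
By Lemma~\ref{main} and Markov's inequality, for $L\ge\max(A,2CM/\delta)$,
\[
 \Prob\bigl[\,|I_L(\varphi)-\E[I_L(\varphi)]|>\delta L\,\bigr]
 \le\exp\Bigl(-\frac{L^n}{A^n}\Bigl(\frac{\delta L}M-C\Bigr)\Bigr)
 \le\exp\Bigl(-\frac{\delta\,L^{n+1}}{2MA^n}\Bigr). \qedhere
\]
\end{proof}

To prove Lemma~\ref{main} we start with its discrete counterpart.

\begin{lemma}\label{discrete}
Let $(X_1,\dots,X_N)$ be a complex Gaussian vector with standard components,
and suppose that $\sum_{k\ne j}|\E[X_j\bar X_k]|\le1/2$ for every $j$. Then
\[
 \E\Bigl[\exp\sum_{j=1}^N\bigl|\log|X_j|\bigr|\Bigr]\le11^N .
\]
\end{lemma}

\begin{proof}
By Gershgorin's theorem the covariance matrix $\Sigma$ has its eigenvalues in
$[1/2,3/2]$. Hence the density of the vector satisfies
\[
 \frac{e^{-\langle\Sigma^{-1}x,x\rangle}}{\pi^N\det\Sigma}
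 \le\prod_{j=1}^N\frac2\pi\,e^{-|x_j|^2/2},\qquad x\in\C^N .
\]
Since $e^{|\log t|}\le t+1/t$, the expectation is at most the $N$th power of
\[
 \frac2\pi\int_\C\Bigl(|\xi|+\frac1{|\xi|}\Bigr)e^{-|\xi|^2/2}\,dm(\xi)
 =4\int_0^\infty(t^2+1)e^{-t^2/2}\,dt=4\sqrt{2\pi}<11 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
Because $1+t\ge e^{t/2}$ for $0\le t\le2$, we get from \eqref{corr} and
\eqref{decay} that
\begin{equation}\label{gauss}
 \Bigl|\E\bigl[\hat f_L(z)\overline{\hat f_L(w)}\bigr]\Bigr|\le e^{-L|z-w|^2/4},
 \qquad z,w\in\B_n .
\end{equation}
Fix $A$ so large that
$\sum_{k\in\Z^{2n}\setminus\{0\}}e^{-A|k|^2/4}\le1/2$, and put
$h=\sqrt{A/L}\le1$. For $x$ in the cube $Q=[0,h)^{2n}$ let
\[
 S(x)=\sum_{z\in(x+h\Z^{2n})\cap\B_n}\bigl|\log|\hat f_L(z)|\bigr| .
\]
This sum has at most $(2/h+1)^{2n}\le9^nh^{-2n}$ terms. By \eqref{gauss} and
the choice of $A$, the values $\hat f_L(z)$ that appear in it satisfy the
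hypothesis of Lemma~\ref{discrete}. So, with $C=9^n\log11$,
\[
 \E\bigl[e^{S(x)}\bigr]\le e^{Ch^{-2n}},\qquad x\in Q .
\]
The translates of $Q$ by $h\Z^{2n}$ tile $\C^n$, so
$\int_{\B_n}\bigl|\log|\hat f_L|\bigr|\,dm=\int_QS\,dm$. As $m(Q)=h^{2n}$,
Jensen's inequality and Tonelli's theorem give
\[
 \E\Bigl[\exp\Bigl(h^{-2n}\int_QS\,dm\Bigr)\Bigr]
 \le h^{-2n}\int_Q\E\bigl[e^{S(x)}\bigr]\,dm(x)\le e^{Ch^{-2n}} .
\]
This is the assertion, since $h^{-2n}=(L/A)^n$.
\end{proof}

\section{The hole theorem}

\begin{proof}[Proof of Theorem~\ref{hole}]
For the upper bound take a smooth function $\psi$, compactly supported in
$B(0,r)$, with $\int\psi\,d\mu=1$. The statistic $I_L(\psi\omega^{n-1})$ has
mean $L$, and it vanishes if $f_L$ has no zeros in $B(0,r)$. Theorem~\ref{LD}
with $\delta=1/2$ gives the bound.

For the lower bound let $L\ge1$ and $|z|<r$. By \eqref{kernel} at the point
$z/\sqrt r$,
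\[
 \sum_\alpha r^{-|\alpha|}|e_\alpha(z)|^2=(1-|z|^2/r)^{-L}\le(1-r)^{-L}.
\]
Since $e_0=1$, the Cauchy--Schwarz inequality yields
\[
 |f_L(z)-a_0|^2\le W:=\sum_{\alpha\ne0}x_\alpha^L\,|a_\alpha|^2,
 \qquad\text{where }\ x_\alpha=\frac{r^{|\alpha|/L}}{1-r}.
\]
Thus $f_L$ has no zeros in $B(0,r)$ whenever $|a_0|^2>W$. The $|a_\alpha|^2$
are independent exponential variables of mean one, and $W$ does not involve
$a_0$. Consequently
\[
 \Prob\bigl[|a_0|^2>W\bigr]=\E\bigl[e^{-W}\bigr]
 =\prod_{\alpha\ne0}\frac1{1+x_\alpha^L}
 \ge\exp\Bigl(-L\sum_\alpha x_\alpha\Bigr),
\]
where we used that $1+x^L\le(1+x)^L\le e^{Lx}$ for $x\ge0$. Finally,
Bernoulli's inequality gives $1-r^{1/L}\ge(1-r)/L$, so that
\[
 \sum_\alpha x_\alpha=\frac1{(1-r)(1-r^{1/L})^n}\le\frac{L^n}{(1-r)^{n+1}} .
\]
The hole probability is therefore at least
$\exp\bigl(-L^{n+1}/(1-r)^{n+1}\bigr)$.
\end{proof}

\end{document}
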